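# The quantum duality principle relative to a Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinfeld's quantum duality principle is an equivalence between quantized enveloping algebras and quantized formal series Hopf algebras. It requires classical limits which are cocommutative or commutative, and so excludes quantum groups at roots of unity. We remove this restriction by defining Drinfeld's functors relative to an arbitrary Hopf algebra $\mathbf u$, sitting in the classical limit as a subalgebra or as a quotient. We give a necessary and sufficient condition for the relative principle, with no restriction on dimension or characteristic. In characteristic zero it holds unconditionally for central and cocentral extensions of a finite dimensional $\mathbf u$, and it interchanges dual Lie bialgebras. The case $\mathbf u=\Bbbk$ is Drinfeld's principle. When $\mathbf u$ is a small quantum group, the functors interchange the completed De Concini–Kac and Lusztig forms.

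*Keywords:* quantum groups, topological Hopf algebras, Nichols algebras, roots of unity.

*Mathematics Subject Classification:* 17B37, 16T05, 17B62.

## Introduction

Let $\mathfrak g$ be a finite dimensional Lie bialgebra over a field $\Bbbk$ of characteristic zero. Write $\mathcal U(\mathfrak g)$ for its enveloping algebra and $\mathcal O[[\mathfrak g]]=\mathcal U(\mathfrak g)^*$ for the function algebra of its formal group. The quantum duality principle was stated by Drinfeld [Dr1, §7] and proved by Gavarini [Ga1, Theorem 1.6]. It provides inverse functors $U\mapsto U'$ and $F\mapsto F^\vee$ between quantisations of $\mathcal U(\mathfrak g)$ and quantisations of $\mathcal O[[\mathfrak g^*]]$.

The principle has since been extended to coisotropic subgroups [CG], to quantum groupoids [ChG] and to some infinite dimensional Lie bialgebras [Ga3]. In the global version [Ga2] the functors are applied to arbitrary torsion-free Hopf algebras, but their values always have commutative or cocommutative classical limits. Hence they cannot recover a Hopf algebra whose limit has neither property. A quantum group near a root of unity is of this kind.

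We modify the functors so that they leave untouched a prescribed Hopf algebra $\mathbf u$ over $\Bbbk$. If $\mathbf u$ is a quotient of $F/hF$ and $I$ is the kernel of $F\to\mathbf u$, then $F^\vee$ is obtained by adjoining $h^{-1}I$ and completing. If $\mathbf u$ is a Hopf subalgebra of $U/hU$ with preimage $M\subseteq U$, then
$$U'=\{x\in U:\ \Delta^n(x)\in M^{\otimes n}\text{ for all }n\}.$$
The place of $\mathfrak g$ is taken by a Yetter–Drinfeld module $V$ over $\mathbf u$, and the place of the symmetric algebra by the Nichols algebra of $V$.

Theorem 1.6 says that these functors are inverse equivalences under a condition which need only be checked in the degrees of the defining relations of the Nichols algebra, or of the dual corelations. For symmetric braidings in characteristic zero this is a single coisotropy condition. The hypotheses are necessary (Proposition 3.3), and conditions of higher degree do occur (Example 3.6(c)).

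Theorem 1.8 shows that no condition remains for central and cocentral extensions of a finite dimensional $\mathbf u$. It gives an equivalence between deformations of extensions of the two forms
$$\mathcal O[[\mathfrak g]]\longrightarrow F/hF\longrightarrow \mathbf u,\qquad\qquad \mathbf u\longrightarrow U/hU\longrightarrow\mathcal U(\mathfrak g^*).$$

Several ingredients have antecedents. For commutative algebras, adjoining $h^{-1}I$ is the Néron blow-up of a group scheme [WW]. Lemma 2.2(a) adapts [Ga1, Lemma 3.3], which is credited there to Etingof and Kazhdan, and the use of linear duality follows [Ga1, Proposition 2.2]. The two extensions above are modelled on the work of De Concini, Kac and Procesi [DK, DKP] and of Lusztig [Lu]. Pairings between their integral forms are studied in [AAY] and [LTV]. In particular, [AAY] proves for a large family of quantum groups that the central Hopf subalgebra is Poisson, and computes its Lie bialgebra. What is new here is the relative functor $U\mapsto U'$ and the equivalence, which use no presentation of the algebras.

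## §1 Notation and terminology

**1.1 Topological modules.** Let $R$ be a complete discrete valuation ring with uniformizer $h$, valuation $v$ and residue field $\Bbbk$, for instance $R=\Bbbk[[h]]$. For an $R$-module $X$ put $\overline X=X/hX$.

A module is *topologically free* if it is torsion-free and $h$-adically complete and separated. Any lift $(y_i)$ of a basis of its reduction is then a *topological basis*: every element is uniquely a sum $\sum c_iy_i$ with $c_i\to0$ in $R$. We write $\widehat\otimes$ for the $h$-adically completed tensor product.

A *filtered module* is an $R$-module $X$ with submodules $X=I_0\supseteq I_1\supseteq\cdots$ such that $hI_n\subseteq I_{n+1}$ and $X=\varprojlim X/I_n$. We put $I_{-1}=X$. Morphisms preserve the filtrations, and $R$ is filtered by the $h^nR$. The product $\widetilde\otimes$ is the completion of $\otimes_R$ for the tensor product filtration. The images of the $I_n$ filter $\overline X$, and $X\mapsto\operatorname{gr}\overline X$ is a tensor functor.

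Iterated coproducts are denoted $\Delta^n$, with $n$ tensor factors, so $\Delta^1=\mathrm{id}$. The kernel of the counit of $H$ is denoted $H^+$.

**1.2 Graded Hopf algebras.** Let $\mathcal B=\bigoplus_{n\ge0}\mathcal B_n$ be a graded Hopf algebra over $\Bbbk$ such that $\mathbf u=\mathcal B_0$ has bijective antipode. By Radford's theorem, $\mathcal B=B\#\mathbf u$. Here $B$, the algebra of right $\mathbf u$-coinvariants, is a connected graded Hopf algebra in Yetter–Drinfeld modules over $\mathbf u$. Put $V=B_1$, with braiding $c$. The composite $V^{\otimes n}\to B_n\to V^{\otimes n}$ of product and coproduct is the quantum symmetrizer $\Omega_n$. Consider the conditions:

- **(N1)** $\mathcal B$ is generated as an algebra by $\mathcal B_0$ and $\mathcal B_1$;
- **(N2)** the component $\Delta_{1,\dots,1}:\mathcal B_n\to\mathcal B_1^{\otimes n}$ of $\Delta^n$ is injective for all $n\ge2$.

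Together they say that $B$ is the Nichols algebra $\mathfrak B(V)=\bigoplus_n V^{\otimes n}/\ker\Omega_n$; see [AS, §§1–2]. The degrees of its relations and corelations form the sets
$$\operatorname{Rel}(V)=\{n\ge2:\ \ker\Omega_n\ne\ker\Omega_{n-1}\otimes V+V\otimes\ker\Omega_{n-1}\},$$
$$\operatorname{Cor}(V)=\{n\ge2:\ \operatorname{im}\Omega_n\ne(\operatorname{im}\Omega_{n-1}\otimes V)\cap(V\otimes\operatorname{im}\Omega_{n-1})\}.$$
Call $V$ *biquadratic* if both sets lie in $\{2\}$. This holds if $\operatorname{char}\Bbbk=0$ and $c^2=\mathrm{id}$. Indeed, $\Omega_n/n!$ is then the projector onto the $S_n$-invariants, and for $n\ge3$ the two standard copies of $S_{n-1}$ generate $S_n$.

The *wedge filtration* of a coalgebra $C$ by a subcoalgebra $\mathbf u$ is
$$\mathbf u^{(n)}=\ker\big(\Delta^{n+1}:C\to(C/\mathbf u)^{\otimes(n+1)}\big).$$
It is a coalgebra filtration of its union, and a Hopf filtration if $\mathbf u$ is a Hopf subalgebra of a Hopf algebra $C$ (cf. [Mo, §5.2]).

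In any filtered coalgebra $C$ with initial term $\mathbf u$, the image in $(C/\mathbf u)^{\otimes n}$ of an element of degree $n\geq1$ is $\Delta_{1,\dots,1}$ of its leading term. Hence *an exhaustive coalgebra filtration is the wedge filtration of its initial term if and only if its graded coalgebra satisfies* (N2).

Condition (N2) is preserved by tensor products. On $C_a\otimes D_b$, one recovers the two maps $\Delta_{1,\dots,1}$ by applying counits to the component in $(C_1\otimes D_0)^{\otimes a}\otimes(C_0\otimes D_1)^{\otimes b}$.

**Definition 1.3.** *(a) A* Hopf pair $(U,\mathbf u)$ *consists of a Hopf algebra $U$ in topologically free modules and a Hopf subalgebra $\mathbf u\subseteq\overline U$ with bijective antipode. It is a* relative QUEA *if the wedge filtration exhausts $\overline U$ and $\operatorname{gr}\overline U$ satisfies* (N1). *Morphisms are Hopf maps which respect the subalgebras $\mathbf u$.*

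*(b) A* relative QFSHA *is a torsion-free Hopf algebra $F$ in filtered modules such that $I_n$ is the closure of $I_1^n$, the antipode of $\mathbf u=F/I_1$ is bijective, and $\operatorname{gr}\overline F$ satisfies* (N2). *Morphisms are filtered Hopf maps.*

*(c) In both cases the graded Hopf algebra is $\mathfrak B(V)\#\mathbf u$ for some $V$. We call $(\mathbf u,V)$ the* type.

Neither $\mathbf u$ nor $V$ is assumed finite dimensional, and $\mathbf u$ is not assumed to lift to $R$.

**1.4 The relative Drinfeld functors.** For a torsion-free filtered module $F$ put
$$F^\times=\bigcup_{n\ge0}h^{-n}I_n\subseteq F[h^{-1}],\qquad F^\vee=\text{the $h$-adic completion of }F^\times .$$
For a Hopf pair $(U,\mathbf u)$ let $M\subseteq U$ be the preimage of $\mathbf u$. Let $M^{[n]}$ be the closed span of $M^{\otimes n}$ in $U^{\widehat\otimes n}$. Put
$$W_n=\{x\in U:\Delta^n(x)\in M^{[n]}\},\qquad U'=\bigcap_{n\ge1}W_n,$$
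and filter $U'$ by the submodules $U'\cap h^nU$.

The $W_n$ are subalgebras stable under the antipode. They contain $h^nU$, so they are closed. We have $W_1=M$, and applying the counit shows that $W_{n+1}\subseteq W_n$.

If $\mathbf u=\Bbbk$, then $M=R\oplus hU^+$, and $x\in U'$ means that $(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n(x)$ is divisible by $h^n$ for all $n$. So in this case we have the functors of [Ga1, §1.5].

**Definition 1.5.** *Let $n\ge2$. A filtered module $F$, respectively a Hopf pair $(U,\mathbf u)$, is* strict in degree $n$ *if*
$$I_n\cap hF=hI_{n-1},\qquad\text{respectively}\qquad W_{n-1}=W_n+h^{n-1}U .$$
*It is* strict *if this holds for all $n\geq2$, and* coisotropic *if it holds for $n=2$.*

Thus $(U,\mathbf u)$ is coisotropic when every element of $\mathbf u$ has a lift $x$ with $\Delta(x)\in M^{[2]}$. Example 3.6(b) explains the name.

**Theorem 1.6 (The relative quantum duality principle).**

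*(a) The assignments $F\mapsto F^\vee$ and $U\mapsto U'$ are mutually inverse tensor equivalences between strict relative QFSHA's and strict relative QUEA's. They preserve the type: there is a natural isomorphism of graded Hopf algebras $\operatorname{gr}\overline F\cong\operatorname{gr}\overline{F^\vee}$.*

*(b) A relative QFSHA of type $(\mathbf u,V)$ is strict if and only if it is strict in every degree $n\in\operatorname{Rel}(V)$. The same holds for a relative QUEA, with $\operatorname{Cor}(V)$ in place of $\operatorname{Rel}(V)$.*

*(c) Let $V$ be biquadratic, for instance $\operatorname{char}\Bbbk=0$ and $c^2=\mathrm{id}$. Then on both sides strictness is equivalent to coisotropy. It is also equivalent to the injectivity of $\mathbf u\to\overline{F^\vee}$, respectively to the surjectivity of $U'\to\mathbf u$.*

In the next situation all the conditions are automatic.

**Definition 1.7.** *Let $R=\Bbbk[[h]]$ with $\operatorname{char}\Bbbk=0$, and let $\mathfrak g$ be a finite dimensional Lie algebra.*

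*(a) A* QFSHA with finite part $\mathbf u$ *is a topological Hopf algebra $F$, isomorphic as a module to a product of copies of $R$, with a closed central Hopf subalgebra $Z\cong\mathcal O[[\mathfrak g]]$ of $\overline F$ such that $\mathbf u=\overline F/Z^+\overline F$ is finite dimensional. We filter $F$ by the powers of $I_1=\ker(F\to\mathbf u)$.*

*(b) A* QUEA with finite part $\mathbf u$ *is a topologically free Hopf algebra $U$ with a surjective Hopf map $p:\overline U\to\mathcal U(\mathfrak g)$ which is cocentral, that is $(p\otimes\mathrm{id})\Delta=(p\otimes\mathrm{id})\Delta^{\mathrm{op}}$, and whose algebra of coinvariants $\mathbf u$ is finite dimensional.*

Linear duality [Ga1, Lemma 2.1] interchanges (a) and (b). It keeps $\mathfrak g$ and replaces $\mathbf u$ by $\mathbf u^*$. We shall see that $h^{-1}[\ ,\ ]$ induces a Poisson bracket on $Z$ which makes $\mathfrak g$ a Lie bialgebra. The Lie bialgebra of $U$ is by definition that of $U^*$.

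**Theorem 1.8.** *The objects of Definition 1.7 are strict relative QFSHA's and strict relative QUEA's. The functors of Theorem 1.6 restrict to inverse equivalences between QFSHA's with finite part and QUEA's with finite part. They preserve the finite part $\mathbf u$, and they replace the Lie bialgebra $\mathfrak g$ by its dual $\mathfrak g^*$.*

For $\mathbf u=\Bbbk$ this is the equivalence of [Ga1, Theorem 1.6].

## §2 General properties of the relative functors

We first describe the two functors in terms of bases, and then prove the criterion for strictness.

Let $Y$ have a topological basis $(y_i)$ whose indices carry weights $|i|\in\mathbb N$. Put
$$L(y)=\Big\{\sum c_iy_i\in Y:\ v(c_i)\ge|i|\text{ for all }i\Big\},$$
and filter it by $I_n=L(y)\cap h^nY$.

**Lemma 2.1.** *(a) $L(y)$ is a strict filtered module, and $L(y)^\vee=Y$. Every torsion-free strict filtered module $X$ has this form. One may take for the $h^{|i|}y_i$ any lifts to $I_{|i|}$ of a homogeneous basis of $\operatorname{gr}\overline X$.*

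*(b) $L(y)\,\widetilde\otimes\,L(y')=L(y\otimes y')$, where weights are added. Hence $(\ )^\vee$ is a tensor functor on torsion-free strict filtered modules.*

*(c) The image of $h^{-n}I_n$ in $\overline{X^\vee}$ has basis $\{\bar y_i:|i|\le n\}$. For this increasing filtration, multiplication by $h^{-n}$ in degree $n$ gives a natural isomorphism $\operatorname{gr}\overline X\cong\operatorname{gr}\overline{X^\vee}$, compatible with tensor products.*

*Proof.* The module $L(y)$ is closed in $Y$ and clearly strict. Moreover
$$h^{-n}I_n=\Big\{\sum c_iy_i\in Y:\ v(c_i)\ge|i|-n\text{ for all }i\Big\}.$$
So $L(y)^\times$ is dense in $Y$, and $L(y)^\times\cap hY=hL(y)^\times$. Its completion is therefore $Y$. The displayed formula also gives (c), as the classes of $h^{|i|}y_i$ and of $y_i$ are bases of the two graded spaces.

If $X$ is torsion-free and strict, the sequences
$$0\to I_{n-1}/I_n\xrightarrow{\ h\ }I_n/I_{n+1}\to\operatorname{gr}_n\overline X\to0$$
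are exact. Let $x_i\in I_{|i|}$ lift a homogeneous basis of $\operatorname{gr}\overline X$. By induction, the $h^{n-|i|}x_i$ with $|i|\le n$ form a basis of $I_n/I_{n+1}$. By completeness, $X=L(y)$ with $y_i=h^{-|i|}x_i$.

Finally $X/I_n=\bigoplus_{|i|<n}(R/h^{n-|i|})\,x_i$. The corresponding quotient of $X\otimes X'$ is $\bigoplus_{|i|+|j|<n}(R/h^{n-|i|-|j|})\,x_i\otimes x'_j$, which gives (b). $\square$

Let $(U,\mathbf u)$ be a Hopf pair. Call a weighted topological basis $(y_i)$ *adapted* if $\{\bar y_i:|i|\le n\}$ is a basis of $\mathbf u^{(n)}$ for each $n$, and $h^{|i|}y_i\in U'$ for each $i$.

**Lemma 2.2.** *Let $(U,\mathbf u)$ be a Hopf pair.*

*(a) For $y\in U$ and $n\ge0$, we have $h^ny\in W_{n+1}$ if and only if $\bar y\in\mathbf u^{(n)}$.*

*(b) If $(y_i)$ is adapted, then $W_n=L(y)+h^nU$ and $U'=L(y)$. In particular the pair is strict.*

*(c) If the pair is strict and the wedge filtration is exhaustive, there is an adapted basis.*

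*Proof.* (a) Choose a topological basis $(e_j)$ of $U$, part of which lifts a basis of $\mathbf u$. A tensor lies in $M^{[m]}$ exactly when the valuation of each coefficient is at least the number of factors $e_j$ outside that part. For $h^n\Delta^{n+1}(y)$, this restricts only the terms all of whose $n+1$ factors lie outside that part. It says that $\bar y$ maps to zero in $(\overline U/\mathbf u)^{\otimes(n+1)}$.

(b) As $U'$ is closed, $L(y)+h^nU\subseteq W_n$. Let $x=\sum c_iy_i\in W_n$, and subtract all the terms with $v(c_i)\ge\min(|i|,n)$. Suppose that the remainder is non-zero, and write it as $h^my$ with $\bar y\ne0$. Then $m<n$, so $h^my\in W_{m+1}$, and $\bar y\in\mathbf u^{(m)}$ by (a). But $\bar y$ involves only basis vectors of weight greater than $m$, a contradiction. Intersecting over $n$ gives $U'=L(y)$.

(c) Let $\bar y\in\mathbf u^{(n)}$. By (a), $x_{n+1}=h^ny$ lies in $W_{n+1}$. Given $x_m\in W_m$, strictness provides $x_{m+1}\in W_{m+1}$ congruent to $x_m$ modulo $h^mU$. The limit $x$ lies in $U'$, and $h^{-n}x$ lifts $\bar y$. Apply this to a basis of $\overline U$ compatible with the filtration. $\square$

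**Lemma 2.3.** *If $(y_i)$ and $(y'_j)$ are adapted bases of $(U_1,\mathbf u_1)$ and $(U_2,\mathbf u_2)$, then $(y_i\otimes y'_j)$ is adapted for $(U_1\widehat\otimes U_2,\mathbf u_1\otimes\mathbf u_2)$. Hence $(U_1\widehat\otimes U_2)'=U_1'\,\widetilde\otimes\,U_2'$. For any Hopf pair, $\Delta(U')\subseteq(U\widehat\otimes U)'$.*

*Proof.* By §1.2, the tensor product filtration is the wedge filtration of $\mathbf u_1\otimes\mathbf u_2$. The preimage of $\mathbf u_1\otimes\mathbf u_2$ contains $M_1\otimes M_2$, so $U_1'\otimes U_2'$ maps into $(U_1\widehat\otimes U_2)'$. The basis is therefore adapted, and Lemmas 2.1(b) and 2.2(b) give the equality.

For $x\in U'$, the $n$-fold coproduct of $\Delta(x)$ in $U\widehat\otimes U$ is $\Delta^{2n}(x)$ with its factors permuted. It lies in $M^{[2n]}$, which proves the last claim. $\square$

For a filtered module $X$ put $G_n=I_n/(I_{n+1}+hI_{n-1})$, and let $\varphi_n:G_n\to\operatorname{gr}_n\overline X$ be the natural surjection. It is bijective for $n=0,1$, and also whenever $X$ is strict in degree $n$.

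**Lemma 2.4.** *If every $\varphi_n$ is injective, then $X$ is strict.*

*Proof.* The hypothesis says that $I_n\cap hX\subseteq hI_{n-1}+I_{n+1}$ for all $n$. Starting from $r_0\in I_n\cap hX$, write successively $r_m=hx_m+r_{m+1}$, with $x_m\in I_{n+m-1}$ and $r_{m+1}\in I_{n+m+1}\cap hX$. Then $r_0=h\sum_m x_m\in hI_{n-1}$. $\square$

**Proposition 2.5.** *Let $F$ be a relative QFSHA of type $(\mathbf u,V)$. If $\varphi_n$ is injective for all $n\in\operatorname{Rel}(V)$, then $F$ is strict.*

*Proof.* The graded algebra $G=\bigoplus G_n$ is generated by $G_0=\mathbf u$ and $G_1=V\mathbf u$. Since $\mathbf uV\subseteq V\mathbf u$, multiplication gives surjections $V^{\otimes n}\otimes\mathbf u\to G_n$. The composite with $\varphi_n$ has kernel $\ker\Omega_n\otimes\mathbf u$. Thus $\varphi_n$ is injective exactly when the product map $V^{\otimes n}\to G_n$ kills $\ker\Omega_n$.

If this holds in degree $n-1$ and $n\notin\operatorname{Rel}(V)$, it holds in degree $n$. By induction all the $\varphi_n$ are injective, and Lemma 2.4 applies. $\square$

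**Proposition 2.6.** *Let $(U,\mathbf u)$ be a relative QUEA of type $(\mathbf u,V)$. If it is strict in every degree $n\in\operatorname{Cor}(V)$, then it is strict.*

*Proof.* Give the algebra $A=\operatorname{Hom}_R(U,R)$ the weak topology. It is a pseudocompact module, dual to the torsion module $T=U[h^{-1}]/U$ under the pairing with values in $R[h^{-1}]/R$. We use the standard facts that this duality is exact, and that sums and continuous images of closed submodules are closed [Br].

*Step 1: a filtration of $A$.* Let $I_1=\{f\in A:f(M)\subseteq hR\}$, an ideal containing $h$. Let $I_n$ be the closure of $I_1^n$. The image of $I_n$ in $\overline A=\overline U{}^*$ is the annihilator of $\mathbf u^{(n-1)}$.

We claim that for each $x\in U$ and $m\ge1$ we have $\langle x,I_n\rangle\subseteq h^mR$ for large $n$. For $m=1$ this follows because the wedge filtration is exhaustive. Assume it for $m$, and write $\Delta(x)$ as a finite sum $\sum x'\otimes x''$ modulo $h^{m+1}$. For large $n$, all the $\langle x',I_n\rangle$ and $\langle x'',I_n\rangle$ lie in $h^mR$. Hence $\langle x,I_{2n}\rangle\subseteq h^{m+1}R$, which proves the claim.

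So $\bigcap I_n=0$. By linear compactness, $A$ is a filtered module in the sense of §1.1. Moreover $\operatorname{gr}_n\overline A=\mathcal B_n^*$, where $\mathcal B=\operatorname{gr}\overline U$.

*Step 2: translation of strictness.* Testing on the coordinate functionals of the basis $(e_j)$ of Lemma 2.2(a) gives
$$W_n=\{x\in U:\langle x,I_n\rangle\subseteq h^nR\}.\tag{2.1}$$
So the annihilator of $I_n$ in $T$ is $h^{-n}W_n/U$. By duality, $h:A/I_{n-1}\to A/I_n$ is injective if and only if $h$ maps $h^{-n}W_n/U$ onto $h^{1-n}W_{n-1}/U$. That is, $A$ is strict in degree $n$ if and only if $(U,\mathbf u)$ is.

*Step 3: the induction.* Let $C_n$ be the continuous dual of the linearly compact space $G_n$ attached to $A$. Then $C=\bigoplus C_n$ is a graded coalgebra. The transpose of $\varphi$ embeds $\mathcal B$ into $C$, and $C_n=\mathcal B_n$ exactly when $\varphi_n$ is injective. In particular this holds for $n=0,1$ and for $n\in\operatorname{Cor}(V)$. Products of $n$ elements of $G_1$ span a dense subspace of $G_n$, so $C$ satisfies (N2).

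By coassociativity, $\Delta_{1,\dots,1}$ maps $C_n$ into the $n$-th cotensor power of $\mathcal B_1$ over $\mathbf u$. As $\mathcal B_1=V\otimes\mathbf u$ is a cofree right comodule, applying $\mathrm{id}\otimes\epsilon$ to the first $n-1$ factors is injective on this cotensor power. We obtain an injection
$$\theta_n:C_n\to V^{\otimes n}\otimes\mathbf u,\qquad\text{with}\qquad\theta_n(\mathcal B_n)=\operatorname{im}\Omega_n\otimes\mathbf u .$$
Suppose that $C_{n-1}=\mathcal B_{n-1}$. Computing $\theta_n$ through $\Delta_{n-1,1}$ and through $\Delta_{1,n-1}$ shows that
$$\theta_n(C_n)\subseteq\big((\operatorname{im}\Omega_{n-1}\otimes V)\cap(V\otimes\operatorname{im}\Omega_{n-1})\big)\otimes\mathbf u .$$
If $n\notin\operatorname{Cor}(V)$, it follows that $C_n=\mathcal B_n$. By induction all the $\varphi_n$ are injective. Lemma 2.4 and Step 2 finish the proof. $\square$

## §3 The relative functors on quantum groups

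**Proposition 3.1.** *If $F$ is a strict relative QFSHA, then $U=F^\vee$, together with the image of $F$ in $\overline U$, is a strict relative QUEA of the same type. Moreover $U'=F$ as filtered Hopf algebras.*

*Proof.* By Lemma 2.1, $U$ is a topologically free Hopf algebra, and $F=L(y)$ for a weighted basis $(y_i)$ of $U$. The images of the $h^{-n}I_n$ form an exhaustive Hopf filtration of $\overline U$, with graded Hopf algebra $\operatorname{gr}\overline F$. Its initial term is the image of $F$, which is isomorphic to $\mathbf u$.

By (N2), this is the wedge filtration of $\mathbf u$. By (N1), $(U,\mathbf u)$ is a relative QUEA. As $F\subseteq M$, we have $\Delta^n(F)\subseteq F^{\widetilde\otimes n}\subseteq M^{[n]}$, and so $F\subseteq U'$. Thus $(y_i)$ is adapted, and Lemma 2.2(b) gives the remaining claims. $\square$

**Proposition 3.2.** *If $(U,\mathbf u)$ is a strict relative QUEA, then $U'$ is a strict relative QFSHA of the same type, and $(U')^\vee=U$.*

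*Proof.* By Lemma 2.2, $U'=L(y)$ for an adapted basis. It is a subalgebra stable under the antipode, and $\Delta(U')\subseteq U'\,\widetilde\otimes\,U'$ by Lemma 2.3. The structure maps are filtered, since all the filtrations are induced by $h$-adic ones.

By Lemma 2.1, $U'$ is strict, $(U')^\vee=U$, and $\operatorname{gr}\overline{U'}\cong\operatorname{gr}\overline U$ as graded Hopf algebras. In particular (N2) holds.

By (N1) and strictness, $I_n=I_1^n+hI_{n-1}+I_{n+1}$. As $h\in I_1$, induction on $n$ gives $I_n=I_1^n+I_{n+1}$. Hence $I_n$ is the closure of $I_1^n$. $\square$

*Proof of Theorem 1.6.* A filtered Hopf map $F_1\to F_2$ extends uniquely to $F_1^\vee\to F_2^\vee$, and the extension respects the images of the $F_i$. A morphism of Hopf pairs maps $M_1$ into $M_2$, so it restricts to a filtered map $U_1'\to U_2'$. These two operations are inverse to each other. Together with Propositions 3.1 and 3.2 and Lemmas 2.1 and 2.3, this proves (a).

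Part (b) follows from Propositions 2.5 and 2.6.

In (c), coisotropy implies strictness by (b), and strictness implies injectivity and surjectivity by (a). If $F$ is not coisotropic, there is $x\notin I_1$ with $hx\in I_2$. Then $x\in hF^\times$, so $\mathbf u\to\overline{F^\vee}$ is not injective. If $U'\to\mathbf u$ is onto, then $M=U'+hU\subseteq W_2+hU$, so the pair is coisotropic. $\square$

The hypotheses of the theorem are forced by its conclusion, in the following sense. For any Hopf pair, the graded Hopf algebra of $\bigcup_n\mathbf u^{(n)}$ defines a Yetter–Drinfeld module $V$.

**Proposition 3.3.** *Let $(U,\mathbf u)$ be any Hopf pair, and put $I=U'\cap hU$.*

*(a) The pair is a strict relative QUEA if and only if the wedge filtration is exhaustive, $U'$ maps onto $\mathbf u$, and $h^{-n}I^n$ maps onto $\mathbf u^{(n)}$ for every $n\ge1$.*

*(b) If $V$ is biquadratic, the following are equivalent:*

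1. *the pair is a strict relative QUEA;*
2. *$U'$ maps onto $\mathbf u$, and $h^{-1}I$ generates $U$ as a topological algebra;*
3. *the pair is coisotropic, and $\mathbf u^{(1)}$ generates $\overline U$.*

*Proof.* (a) The conditions are necessary by Proposition 3.2. Conversely, they give $\mathbf u^{(n)}=(\mathbf u^{(1)})^n$ for $n\geq1$, and hence (N1). They also provide an adapted basis, so Lemma 2.2(b) applies.

(b) Part (a) gives 1 ⇒ 2. For 2 ⇒ 3, use $U'\subseteq W_2$ and Lemma 2.2(a).

Assume 3. Put $P_0=\mathbf u$ and $P_n=(\mathbf u^{(1)})^n$ for $n\geq1$. This is an exhaustive Hopf filtration. Its graded Hopf algebra $B\#\mathbf u$ satisfies (N1), and $B_1=V$.

Let $r\in\ker\Omega_2$, and let $z\in P_2$ lift the image of $r$ in $B_2$. The $(1,1)$-component of the coproduct of that image vanishes, so $\Delta(z)\in\mathbf u\otimes\overline U+\overline U\otimes\mathbf u$. Thus $z\in\mathbf u^{(1)}=P_1$, and $r$ vanishes in $B$.

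Since $\operatorname{Rel}(V)\subseteq\{2\}$, it follows that $B=\mathfrak B(V)$. By §1.2, $P$ is the wedge filtration, so the pair is a relative QUEA. It is strict by Theorem 1.6(c). $\square$

We now turn to Theorem 1.8. Until the end of its proof, $R=\Bbbk[[h]]$ and $\operatorname{char}\Bbbk=0$.

**Proposition 3.4.** *Let $F$ be a QFSHA with finite part $\mathbf u$. Then $F$ is a strict relative QFSHA, with $\operatorname{gr}\overline F=S(\mathfrak g^*)\otimes\mathbf u$, and $Z$ is a Poisson Hopf algebra. Dually, a QUEA with finite part is a strict relative QUEA.*

*Proof.* Write $Z=\Bbbk[[z_1,\dots,z_d]]$ with $z_i\in Z^+$. Lift $z_i$ to $x_i\in F$ with $\epsilon(x_i)=0$.

*The filtration.* By the topological Nakayama lemma, $\overline F$ is a finitely generated $Z$-module. The ideal $I_1$ is generated on either side by $h,x_1,\dots,x_d$. So each $I_n=I_1^n$ is finitely generated, closed and of finite colength. Since $\bigcap_n(Z^+)^n\overline F=0$, the argument of Step 1 in Proposition 2.6, applied to the topological dual of $F$, gives $\bigcap I_n=0$. Hence the $I_n$ define the topology of $F$, and $F$ is a Hopf algebra in filtered modules.

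*The graded algebra.* Write $\operatorname{gr}\overline F=B\#\mathbf u$. It is generated by $\mathbf u$ and the classes of the $z_i$, which are central and primitive. Hence $V$ is a quotient of $\mathfrak g^*=Z^+/(Z^+)^2$, with trivial action and coaction. The algebra $B$ is commutative, is generated by $V$, and maps onto $\mathfrak B(V)=S(V)$. So $B=S(V)$, and $F$ is a relative QFSHA.

The finite $Z$-module $\overline F$ contains $Z$, so its Hilbert–Samuel polynomial has degree $d$. Therefore $\dim V=d$ and $B=\operatorname{gr}Z$.

Let $\pi:\overline F\to\mathbf u$ be the projection. The leading term of a right $\pi$-coinvariant element lies in $B$. By successive approximation, the algebra of coinvariants is exactly $Z$.

*The bracket.* For central elements $z,z'$ of $\overline F$ with lifts $x,x'$, the class $\{z,z'\}$ of $h^{-1}[x,x']$ does not depend on the lifts. The same construction applies to $F\,\widetilde\otimes\,F$. For $z,z'\in Z$, the elements $\Delta(z)$ and $\Delta(z')$ are central, and they are lifted by $\Delta(x)$ and $\Delta(x')$. They can also be lifted factor by factor, using a continuous section of $F\to\overline F$. Comparing the two choices gives
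$$\Delta\{z,z'\}=\sum\{z_{(1)},z'_{(1)}\}\otimes z_{(2)}z'_{(2)}+\sum z_{(1)}z'_{(1)}\otimes\{z_{(2)},z'_{(2)}\}.\tag{3.1}$$
On $Z$ the map $\pi$ is the counit. Applying $\pi\otimes\pi$ to (3.1) shows that $\pi\{z,z'\}$ is primitive. In characteristic zero the powers of a non-zero primitive element are linearly independent. Since $\mathbf u$ is finite dimensional, $\pi\{z,z'\}=0$.

Applying $\mathrm{id}\otimes\pi$ to (3.1) now shows that $\{z,z'\}$ is coinvariant. So $\{Z,Z\}\subseteq Z^+$, and by (3.1) $Z$ is a Poisson Hopf algebra.

*Strictness.* We have just seen that $[x_i,x_j]\in hI_1$. Thus $V^{\otimes2}\to G_2$ kills $\ker\Omega_2$, and $\varphi_2$ is injective. By Proposition 2.5, $F$ is strict.

If $U$ is a QUEA with finite part, apply the above to $F=U^*$. Its filtration is the one used in Proposition 2.6. So the wedge filtration of $\overline U$ is exhaustive, $\operatorname{gr}\overline U=S(\mathfrak g)\otimes\mathbf u$, and $U$ is strict by Step 2 of that proof. $\square$

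**Proposition 3.5.** *If $F$ is a QFSHA with finite part $\mathbf u$ and Lie bialgebra $\mathfrak g$, then $U=F^\vee$ is a QUEA with finite part $\mathbf u$ and Lie bialgebra $\mathfrak g^*$.*

*Proof.* Keep the preceding notation, and put $y_i=h^{-1}x_i$. By Lemma 2.1, $\overline U=\bigoplus_e\bar y^{\,e}\mathbf u$, where $\bar y^{\,e}$ runs over the ordered monomials. Write
$$\{z_i,z_j\}\equiv\sum_l b_{ij}^lz_l,\qquad\Delta(z_i)\equiv z_i\otimes1+1\otimes z_i+\sum_{j,l}d_i^{jl}z_j\otimes z_l,$$
modulo terms of degree at least $2$ and at least $3$ respectively. The $b_{ij}^l$ are the structure constants of the Lie algebra $\mathfrak g^*$, and the $d_i^{jl}-d_i^{lj}$ are those of $\mathfrak g$.

We have $[x_i,F]\subseteq hF$ and $[x_i,x_j]\in h\big(\sum b_{ij}^lx_l+I_2+hF\big)$. Dividing by $h$ and $h^2$, and using the counit, we get
$$[\bar y_i,\mathbf u]\subseteq\mathbf u^+,\qquad[\bar y_i,\bar y_j]\in\sum_l b_{ij}^l\bar y_l+\mathbf u^+.\tag{3.2}$$
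Likewise there are $\omega_i\in F\,\widetilde\otimes\,F$ with
$$\Delta(y_i)\equiv y_i\otimes1+1\otimes y_i+\omega_i+h\sum_{j,l}d_i^{jl}\,y_j\otimes y_l\pmod{h^2\,U\widehat\otimes U}.\tag{3.3}$$
The counit axiom shows that the image of $\omega_i$ in $\overline U\otimes\overline U$ lies in $\mathbf u^+\otimes\mathbf u^+$.

By (3.2), $\overline U\mathbf u^+$ is a two-sided ideal, and hence a Hopf ideal. The quotient has the ordered monomials as a basis. Its generators are primitive and satisfy the relations of $\mathfrak g^*$. By the PBW theorem we obtain a surjective Hopf map $p:\overline U\to\mathcal U(\mathfrak g^*)$.

The algebra maps $(p\otimes\mathrm{id})\Delta$ and $(p\otimes\mathrm{id})\Delta^{\mathrm{op}}$ both send $a\in\mathbf u$ to $1\otimes a$, and $\bar y_i$ to $p(\bar y_i)\otimes1+1\otimes\bar y_i$. So $p$ is cocentral. The same formulas show that $\overline U\cong\mathcal U(\mathfrak g^*)\otimes\mathbf u$ as a comodule, so the coinvariants are $\mathbf u$.

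It remains to compute the cobracket. Let $\zeta,\zeta'\in\mathcal U(\mathfrak g^*)^*$ vanish at $1$, and lift $\zeta p$ and $\zeta'p$ to $f,f'\in U^*$. As $\zeta p$ and $\zeta'p$ vanish on $\mathbf u$, both $f$ and $f'$ map $F$ into $hR$. So $f\otimes f'$ takes values in $h^2R$ on $\omega_i$ and $\omega_i^{\mathrm{op}}$. Then (3.3) gives
$$\{\zeta,\zeta'\}(p\bar y_i)=h^{-1}\langle y_i,ff'-f'f\rangle\bmod h=\sum_{j,l}(d_i^{jl}-d_i^{lj})\,\zeta(p\bar y_j)\,\zeta'(p\bar y_l).$$
Thus the cobracket of $\mathfrak g^*$ is the transpose of the bracket of $\mathfrak g$. $\square$

*Proof of Theorem 1.8.* By Propositions 3.4 and 3.5 and Theorem 1.6, it remains to identify $U'$ when $U$ has finite part $\mathbf u$ and Lie bialgebra $\mathfrak g$. Put $F=U^*$.

A linear form $F^\times\to R$ maps $I_n$ into $h^nR$. Its restriction to $F$ is therefore continuous, and so is an element of $U$. By (2.1), this identifies $(F^\vee)^*$ with $U'$.

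Under this identification, $U'\cap h^nU$ consists of the forms mapping $F$ into $h^nR$. These submodules define the weak topology of $(F^\vee)^*$, because a weighted basis of $F^\vee$ has finitely many elements of each weight. For $n=1$ we get the forms whose reduction vanishes on $\mathbf u^*\subseteq\overline{F^\vee}$. The Hopf structures agree, since both are transposed from that of $F$.

By Proposition 3.5, $F^\vee$ is a QUEA with finite part $\mathbf u^*$ and Lie bialgebra $\mathfrak g^*$. Its dual $U'$ is therefore a QFSHA with finite part $\mathbf u$ and Lie bialgebra $\mathfrak g^*$. $\square$

**3.6 Examples.** In all three examples $R=\Bbbk[[h]]$ and $\operatorname{char}\Bbbk=0$.

**(a) Roots of unity.** Let $\Bbbk=\mathbb C$ and let $\mathfrak s$ be a simple Lie algebra. Let $\varepsilon$ be a root of unity of odd order $\ell>3$, with $\ell$ prime to $3$ in type $G_2$, and put $q=\varepsilon e^h$. Let $D$ be the De Concini–Kac form of $U_q(\mathfrak s)$ over $R$, generated by $e_i,f_i,t_i^{\pm1}$. Let $e_\beta,f_\beta$ be its root vectors.

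We use the following facts from [DK, DKP, DP]. The algebra $D$ is noetherian and free over $R$. The elements $e_\beta^\ell,f_\beta^\ell,t_i^{\pm\ell}$ generate a central Hopf subalgebra of $\overline D$, over which $\overline D$ is free of finite rank. The quotient Hopf algebra is the small quantum group $\mathbf u$.

The ideal $\mathfrak a=\ker(D\to\mathbf u)$ is generated by the centralizing sequence $h,\ e_\beta^\ell,\ f_\beta^\ell,\ t_i^\ell-1$. So it has the Artin–Rees property [MR, §4.2], and $\mathfrak a$-adic completion is exact on finitely generated modules. The completion $F$ of $D$ is thus torsion-free, and it is a QFSHA with finite part $\mathbf u$.

Modulo $h^m$, both $F^\times$ and $D[h^{-1}\mathfrak a]$ equal $\varinjlim_n\mathfrak a^n/\mathfrak a^{n+m}$. Hence $F^\vee$ is the $h$-adic completion of the algebra generated by $D$ and the elements
$$h^{-1}e_\beta^\ell,\qquad h^{-1}f_\beta^\ell,\qquad h^{-1}(t_i^\ell-1).$$
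The quantum factorials $[n]_{q_\beta}!$ have valuation $\lfloor n/\ell\rfloor$, and Lusztig's form contains the divided powers of all root vectors [Lu]. So this algebra is Lusztig's form with the elements $h^{-1}(t_i^\ell-1)$ adjoined. These impose the usual type 1 condition $t_i^\ell=1$ on the reduction.

Theorem 1.8 now recovers the completed De Concini–Kac form from the completed Lusztig form: it is the set of all $x$ with $\Delta^n(x)\in M^{[n]}$ for every $n$. The duality between the Lie bialgebras of the Frobenius centre and of the Frobenius quotient is an instance of Proposition 3.5.

**(b) Coisotropic subalgebras.** Let $U$ be a quantisation of $\mathcal U(\mathfrak g)$, where $(\mathfrak g,\delta)$ is a Lie bialgebra of any dimension. Let $\mathfrak k\subseteq\mathfrak g$ be a Lie subalgebra, and put $\mathbf u=\mathcal U(\mathfrak k)$. By the PBW theorem, $(U,\mathbf u)$ is a relative QUEA of type $(\mathbf u,\mathfrak g/\mathfrak k)$, and the braiding is the flip. We claim that it is strict exactly when $\delta(\mathfrak k)\subseteq\mathfrak k\wedge\mathfrak g$.

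As $W_2$ is a subalgebra, it suffices to test coisotropy on elements $a\in\mathfrak k$. A lift $x$ of $a$ has $\Delta(x)=x\otimes1+1\otimes x+h\omega$. It lies in $W_2$ if and only if $\bar\omega\in\mathbf u\otimes\overline U+\overline U\otimes\mathbf u$. Since $\delta(a)=\bar\omega-\bar\omega^{\mathrm{op}}$, the stated condition is necessary.

Conversely, $\bar\omega$ is a 2-cocycle of the cobar complex of $\mathcal U(\mathfrak g)$, and changing the lift changes it by an arbitrary coboundary. Antisymmetrization identifies the second cohomology of this complex with $\Lambda^2\mathfrak g$ [Dr2, §2]. So we can arrange that $\bar\omega=\delta(a)/2$, which proves the claim.

Thus every coisotropic subalgebra $\mathfrak k$ defines a filtered Hopf algebra inside $U$ from which $U$ can be recovered. It is Drinfeld's $U'$ for $\mathfrak k=0$, and $U$ itself for $\mathfrak k=\mathfrak g$.

**(c) Conditions of higher degree are needed.** Let $\zeta\in\Bbbk$ be a primitive $N$-th root of unity, with $N\ge2$. Let $F$ be generated by $g$ and $x$, with
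$$g^{N^2}=1,\qquad gx=\zeta xg,\qquad x^N=h^{N-1}(1-g^N),$$
$$\Delta(g)=g\otimes g,\qquad\Delta(x)=x\otimes1+g\otimes x.$$
This is a Hopf algebra, free over $R$ on the $x^ag^b$ with $0\le a<N$ and $0\le b<N^2$. Filtered by the powers of $(h,x)$, it is a relative QFSHA with $\mathbf u=\Bbbk\langle g\rangle$, $V=\Bbbk x$ and $\operatorname{Rel}(V)=\{N\}$.

For $n<N$, the ideal $I_n$ is spanned by the $h^{\max(n-a,0)}x^ag^b$. So $F$ is strict in every degree less than $N$. However, $1-g^N=h(x/h)^N$ lies in $hF^\times$. The ideal of $\mathbf u$ generated by $1-g^N$ contains a non-zero idempotent, which then lies in $\bigcap_m h^mF^\times$. Hence $F\to F^\vee$ is not even injective, and the condition in degree $N$ cannot be omitted from Theorem 1.6(b).

**3.7 The scope of the results.** Theorem 1.6 holds in every characteristic, but it does not prove Conjecture 1.7 of [Ga1]. That conjecture concerns $\mathbf u=\Bbbk$ and symmetric algebras, which fail (N2) in characteristic $p>0$. The exclusion is unavoidable for these functors. If $F=\Bbbk[[h,x]]$ with $x$ primitive, then $h(x/h)^p$ lies in $(F^\vee)'$ but not in $F$; compare [Ga2, Theorem 2.2(a)].

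When $V$ is not biquadratic, Proposition 3.3(a) characterizes the pairs for which the functors also match the two canonical filtrations. We do not classify the pairs which satisfy only condition 2 of Proposition 3.3(b) in that case.
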